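\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\ih}{\tfrac i2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Scattering and spinor edge modes\\ in twisted Yangian spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bulk and boundary amplitudes of all particles of the $\mathfrak{sl}(N)$ twisted Yangian spin chain, for orthogonal and symplectic boundaries. Exact solutions of the finite-size Bethe equations with prescribed holes and complex roots are constructed, and their quantization condition is proved with an error $O(1/\log L)$. The previously known amplitudes turn out to describe pairs of particles of opposite rapidities. An orthogonal end with unit boundary matrix enters the physical equations as an $\mathfrak{so}(N)$ spinor. Rectangular defects are also treated.
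\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the scattering of excitations in the $\mathfrak{sl}(N)$ spin chain whose boundaries turn solitons into anti-solitons. We obtain the amplitudes of all species of particles from exact solutions of the Bethe ansatz equations (BAE) on a finite chain.

Integrable boundaries are governed by the quadratic algebras of Cherednik and Sklyanin \cite{Ch,Sk}. The relation relevant here is
\begin{equation}
R_{12}(\la-\mu)\,\mathbb K_1(\la)\,\bar R_{12}(\la+\mu)\,\mathbb K_2(\mu)
=\mathbb K_2(\mu)\,\bar R_{12}(\la+\mu)\,\mathbb K_1(\la)\,R_{12}(\la-\mu),
\end{equation}
where $R(\la)=\la+i\mathcal P$, $\mathcal P$ is the permutation, and $\bar R(\la)=R^{t_1}(-\la-iN/2)$. It leads to Olshanski's twisted Yangian \cite{Ol}.

The corresponding chains were introduced in \cite{Do} and studied by the analytical Bethe ansatz in \cite{Do,AA}. Avan, Doikou and Karaiskos \cite{ADK1,ADK2,ADK3} took the thermodynamic limit of the orthogonal chain with unit boundary matrices. For holes in the first Dirac sea they found one eigenvalue of the bulk scattering, of the form $S\bar S$, and one eigenvalue of the product of the two reflection matrices. The algebraic Bethe ansatz was constructed later, for even $N$ in \cite{GMR} and for odd $N$ in \cite{Re}. Its equations are more general than those used in \cite{ADK1,ADK2,ADK3}, and to our knowledge their scattering theory has not been worked out. We obtain three results.

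\begin{itemize}
\item Choose finitely many holes, in any of the seas, and a regular solution of a finite system of auxiliary equations. Then the BAE of a long chain have an exact solution with these data (Theorem \ref{T1}). Neither the condensation of the roots nor a string hypothesis is assumed.
\item The holes obey a quantization condition in which every amplitude is an explicit product of Gamma functions (Theorem \ref{T2}). Two particles meet once through $S(\vt_1-\vt_2)$ and once through $\bar S(\vt_1+\vt_2)$. The product $S\bar S$ of \cite{ADK3} appears when the particles are grouped in pairs $\pm\vt$.
\item An orthogonal end with $\mathbb K=\mathbb I$ does not reflect as a scalar. It contributes to the weights and to the auxiliary equations as an $\mathfrak{so}(N)$ spinor, with reflection matrix (\ref{KO}).
\end{itemize}

Reading amplitudes from a quantization condition goes back to \cite{Ko,AD}, and to \cite{GMN} for boundaries. Close and wide roots and their auxiliary equations were introduced in \cite{DL,BVV}, and the use of counting functions follows \cite{dVW}. For the real roots of the XXZ chain the thermodynamic limit was proved by Kozlowski \cite{Koz}. Our estimate of the counting function (Lemma \ref{L1}) is obtained differently and holds in any rank. Constant soliton non-preserving reflection matrices were found by bootstrap methods in \cite{MS}. A related $SO(N)$ boundary state of the $SU(N)_1$ conformal field theory is studied in \cite{ZWCT}.

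Like \cite{ADK3}, we work at the level of the BAE. We do not prove that the Bethe vectors are non-zero or complete, and we do not identify the ground state.

\section{Bethe ansatz equations}

Throughout, $N\ge3$, $n=\lfloor N/2\rfloor$, $\bar a=N-a$, and
\[
e_s(\la)=\frac{\la+is/2}{\la-is/2},\qquad v=\la+\frac{iN}4 .
\]
The transfer matrix of the chain with $L$ sites is
\begin{equation}
t(\la)=\operatorname{tr}_0\,T_0(\la)\,\mathbb K_0(\la)\,T_0^{t_0}(-\la-iN/2),\qquad T_0=R_{0L}\cdots R_{01}.
\end{equation}
We consider three chains, labelled by an integer $\sigma$.
\begin{itemize}
\item $\sigma=-1$: orthogonal transposition and $\mathbb K=\mathbb I$. This is the chain of \cite{ADK3}.
\item $\sigma=0$: orthogonal transposition, with a spinor $\mathsf S$ (a half-spinor for even $N$) at one end:
\begin{equation}\label{Kbare}
\mathbb K(\la)=\frac{v-\frac{iN}2\Pi}{v-\frac i2},\qquad \Pi=\frac1N\sum_{j,k}e_{jk}\otimes\gamma_j\gamma_k .
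\end{equation}
Here $e_{jk}$ are matrix units in an orthonormal basis, $\gamma_j$ are Dirac matrices, and $\Pi$ projects $\mathbb C^N\otimes\mathsf S$ on its spinor component. This is the evaluation representation of the twisted Yangian.
\item $\sigma=1$: symplectic transposition, $N$ even, and $\mathbb K=\mathbb I$.
\end{itemize}

We now state the result of \cite{GMR,Re} in our normalization. The roots are collected in monic polynomials $Q_1,\dots,Q_{N-1}$ of degrees $M_a$, with
\begin{equation}\label{mirror}
Q_{\bar a}(\la)=\pm Q_a(-\la),\qquad Q_n\ \text{even if } N=2n .
\end{equation}
Put $Q_0=Q_N=\la^L$. For sites with inhomogeneities $c_j$, put instead $Q_0=\prod_j(\la-c_j)$ and $Q_N=\prod_j(\la+c_j)$. The BAE are
\begin{equation}\label{BAE}
A_a(\la):=\beta_a(\la)\,\frac{Q_a(\la-i)}{Q_a(\la+i)}\prod_{c=a\pm1}\frac{Q_c(\la+\ih)}{Q_c(\la-\ih)}=-1
\quad\text{at the roots of }Q_a .
\end{equation}
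They are always understood with denominators cleared. The boundary factor is $\beta_a=e_b^\sigma$ for $a\in\{n,\bar n\}$, and $\beta_a=1$ otherwise, where
\begin{itemize}
\item $\mathfrak{sl}(2n+1)$: $b=1/2$;
\item $\mathfrak{sl}(2n)$: $b=1$.
\end{itemize}
When the BAE hold, the Bethe vector satisfies the eigenvalue equation of $t(\la)$ with
\begin{equation}\label{Lambda}
\Lambda(\la)=Q_0(\la)\,Q_N\big(-\la-\tfrac{iN}2\big)\sum_{k=1}^N g_k\,
\frac{Q_{k-1}\big(\la+i\frac{k+1}2\big)}{Q_{k-1}\big(\la+i\frac{k-1}2\big)}\,
\frac{Q_k\big(\la+i\frac{k-2}2\big)}{Q_k\big(\la+i\frac k2\big)} .
\end{equation}
Here $g_k=1+i\sigma/2v$ for $k\le n$, $g_k=1-i\sigma/2v$ for $k>\bar n$, and $g_{n+1}=1$ for odd $N$. The BAE express the cancellation of the poles at the roots. The weight of the vector is $\mu_l=M_{l-1}-M_l$ for $l=1,\dots,n$, with $M_0=L$; for $\sigma=0$ one adds $1/2$.

Comparing $\sigma=-1$ with $\sigma=0$ shows that \emph{a spinor at an orthogonal end multiplies $\beta_n$ by $e_b$}.

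The equations of \cite{ADK3} are the case $\sigma=-1$ of (\ref{BAE}) in which \emph{every} $Q_a$ is even. This is a real restriction. It already excludes the one-magnon states, for which $Q_1=\la-\la_1$ and $e_1(\la_1)^L=1$. We do not impose it.

\section{Thermodynamics}

With a view to defects, we allow each $\beta_a$ in this section to be any fixed finite product of factors $e_s(\la-\Theta)^{\pm1}$, with $s>0$ and $\Theta$ real, such that $\beta_{\bar a}(\la)=1/\beta_a(-\la)$. Let $d_a$ be the sum of the exponents. Let $\tilde\beta_a$ be the product obtained by replacing each $s$ by $s-1$, with $e_0=1$.

\subsection{Holes and auxiliary roots}

The holes are described by monic polynomials $h_a$ of degrees $\nu_a$, with simple real roots $\vt$ and $h_{\bar a}(\la)=\pm h_a(-\la)$. For $N=2n$ we require $\nu_n\equiv d_n$ mod $2$. Thus for $\sigma=\pm1$ the middle sea always has a hole at the origin.

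The complex roots are described by monic polynomials $q_a$ of degrees $\tilde M_a$. They have real coefficients and obey (\ref{mirror}), and we put $q_0=q_N=1$. Their roots $\chi$ are subject to the \emph{auxiliary equations}
\begin{equation}\label{aux}
\tilde A_a(\la):=\tilde\beta_a(\la)\,\frac{h_a(\la+\ih)}{h_a(\la-\ih)}\,\frac{q_a(\la-i)}{q_a(\la+i)}\prod_{c=a\pm1}\frac{q_c(\la+\ih)}{q_c(\la-\ih)}=-1\quad\text{at the roots of }q_a .
\end{equation}
We call a solution \emph{regular} if the following conditions hold.
\begin{itemize}
\item The roots of each $q_a$ are simple, and none has $|\im\chi|=1/2$.
\item Roots of the same $q_a$ do not differ by $i$, and roots of $q_a$ and $q_{a\pm1}$ do not differ by $i/2$. No root of $q_a$ equals $\Theta\pm i(s-1)/2$ for a factor $e_s(\la-\Theta)^{\pm1}$ of $\beta_a$.
\item The Jacobian $\mathsf J$ of the functions $\log(-\tilde A_a(\chi))$ is invertible. It is taken with respect to the roots left independent by (\ref{mirror}).
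\end{itemize}
The solution $q_a=1$ is regular. From now on we fix holes $h^0$, with roots $\vt^0$, and a regular solution $q^0$, with roots $\chi^0$. Constants $C,c>0$ do not depend on $L$.

A root $\chi$ is \emph{close} if $|\im\chi|<1/2$, and \emph{wide} otherwise. Let $\tilde m_a$ be the number of close roots of $q_a$, and put
\begin{equation}
\Sigma_a(\la)=\prod_{\rm close}(\la-\chi-\ih)(\la-\chi+\ih)\prod_{\rm wide}\big(\la-\chi-\ih\operatorname{sgn}\im\chi\big).
\end{equation}
Let $\mathsf C$ be the Cartan matrix of $\mathfrak{sl}(N)$ and $\iota_a=\delta_{a,1}+\delta_{a,N-1}$. Define
\begin{equation}\label{M0}
\mathsf CM^0=L\iota+d-\nu,\qquad m_a=M^0_a-\tilde m_a .
\end{equation}
The $M_a^0$ are integers equal to $L+O(1)$, because $(\mathsf C^{-1})_{ac}+(\mathsf C^{-1})_{a\bar c}=\min(a,\bar a,c,\bar c)$. For $N=2n$ we keep only those $L$ for which $M^0_n$ is even, which fixes the parity of $L$.

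We look for solutions with $Q_a\approx r_a\Sigma_a$, where $r_a$ is monic with $m_a$ real roots. We put $r_0=r_N=\la^L$.

\subsection{Counting functions}

Let $\theta_s(\la)=\pi^{-1}\arctan(2\la/s)$, so that $\theta_s'$ has Fourier transform $e^{-s|\om|/2}$. Introduce the matrices
\[
\kappa_{ac}=\delta_{ac}\theta_2-\delta_{|a-c|,1}\theta_1,\qquad \mathsf K=\kappa',\qquad 1\le a,c\le N-1 .
\]
The convolution operator $1+\mathsf K$ has the inverse $1-G$, where
\begin{equation}\label{G}
\hat G_{ac}(\om)=\delta_{ac}-e^{|\om|/2}H_{ac},\qquad
H_{ac}=\frac{\sinh\frac{\min(a,c)\om}2\,\sinh\frac{(N-\max(a,c))\om}2}{\sinh\frac\om2\,\sinh\frac{N\om}2}.
\end{equation}
The function $\hat G$ is continuous, smooth on each closed half-line, and decays exponentially with its derivatives. Hence $G$, $G'$ and $G''$ are $O(1/(1+\la^2))$. The bulk counting function $p=(1-G)*\iota\theta_1$ is
\begin{equation}\label{p}
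p_a(\la)=\frac1\pi\arctan\frac{\sinh(2\pi\la/N)}{\sin(\pi a/N)},\qquad \rho_a:=p_a' .
\end{equation}

Let $f$ be rational, with $f(\infty)=1$ and $|f|=1$ on the real line. Write $f=f^+/f^-$, where $f^+=\prod_\zeta(\la-\zeta)^{n_\zeta}$ collects the zeros and poles in the lower half-plane. Define the phase
\[
\phi[f](\la)=\sum_\zeta n_\zeta\,\theta_{2|\im\zeta|}(\la-\re\zeta).
\]
Checking one factor at a time, we find
\begin{equation}\label{phase}
f(\la)=e^{2\pi i(\phi[f](\infty)-\phi[f](\la))},\qquad
\exp\int\log(z-t)\,d\phi[f](t)=f^\pm(z)\quad(\pm\im z>0).
\end{equation}
Moreover, convolving $\phi[f]$ with $\theta_s'$ shifts the argument of $f^\pm$ by $\pm is/2$.

Take $q$ near $q^0$, and put $F_a(\la)=q_a(\la+\ih)/q_a(\la-\ih)$ and $\psi_a=\phi[F_a]$. A close root contributes $\la-\chi\pm\ih$ to $F_a^\pm$. The whole factor of a wide root goes to $F_a^+$ if $\im\chi<0$, and to $1/F_a^-$ if $\im\chi>0$. In each case one verifies
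\begin{equation}\label{Sigma}
\frac{\Sigma_a(\la+\ih)}{\Sigma_a(\la-\ih)}=\frac{F_a^+(\la+\ih)}{F_a^-(\la-\ih)},\qquad
\frac{\Sigma_a(\la+i)}{\Sigma_a(\la-i)}=\frac{F_a^+(\la)F_a^+(\la+i)}{F_a^-(\la)F_a^-(\la-i)} .
\end{equation}
Let $A_a^0$ be the function (\ref{BAE}) built from $r_a\Sigma_a$. By (\ref{Sigma}), the counting function $Z_a=\phi[A_a^0]$ is
\begin{equation}\label{Z}
Z_a=L\iota_a\theta_1+\phi[\beta_a]-\sum_{c=1}^{N-1}\sum_{r_c(x)=0}\kappa_{ac}(\la-x)-\big((1+\mathsf K)*\psi\big)_a .
\end{equation}
Since $\psi_a(\infty)=\tilde m_a/2$, equation (\ref{M0}) gives $Z_a(\pm\infty)=\pm V_a/2$ with $V_a=m_a+\nu_a$. Therefore $A^0_a=-1$ wherever $Z_a$ takes one of the $V_a$ \emph{labels}
\[
-\tfrac{V_a-1}2,\ -\tfrac{V_a-3}2,\ \dots,\ \tfrac{V_a-1}2 .
\]
Assign to each hole a label $J=Lp_a(\vt^0)+O(1)$, giving opposite labels to the mirror holes $(a,\vt^0)$ and $(\bar a,-\vt^0)$. For large $L$ the labels within a sea are distinct. Denote the remaining labels by $I^a_1<\dots<I^a_{m_a}$.

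\begin{theorem}\label{T1}
For all large $L$, of the allowed parity if $N$ is even, the BAE have a solution of degrees $M_a=M_a^0+\tilde M_a$, with simple roots in each $Q_a$ and the following properties.
\begin{enumerate}
\item The non-real roots of $Q_a$ differ by $O(e^{-cL})$ from those of $\Sigma_a$, where $\chi=\chi^0+O(1/\log L)$.
\item The $m_a$ real roots satisfy $Z_a(x_j^a)=I_j^a+O(e^{-cL})$.
\item For each hole label, $Z_a(\vt)=J$ has a unique solution, and $\vt=\vt^0+O(1/L)$.
\item Put $\mathcal B=(1-G)*\phi[\beta]$ and $\Phi(\la)=\int_0^\la G$. Uniformly on compact sets,
\begin{equation}\label{Zasy}
Z_a(\la)=Lp_a(\la)+\mathcal B_a(\la)+\sum_c\sum_{h_c(\vt)=0}\Phi_{ac}(\la-\vt)-\psi_a(\la)+O(1/\log L).
\end{equation}
\end{enumerate}
\end{theorem}

The next two subsections give estimates valid for every configuration that approximately solves the real equations. The solution is then produced by a fixed point argument.

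\subsection{The real roots}

Suppose that $\chi$ lies in a small fixed neighbourhood of $\chi^0$, and that the ordered real roots satisfy
\begin{equation}\label{approx}
|Z_a(x^a_j)-I^a_j|\le L^{-2}.
\end{equation}
By continuity we can choose points $\vt$ with $Z_a(\vt)=J$ so that roots and holes together are ordered like their labels. These points define $h_a$. Let
\[
Y_a(\la)=\frac12\sum_y\operatorname{sgn}(\la-y),\qquad D_a=Z_a-Y_a,
\]
where $y$ runs over the real roots and the holes of sea $a$. Then $D_a=O(1/\la)$ at infinity, and $|D_a(y\pm0)|\le1$.

\begin{lemma}\label{L1}
Under (\ref{approx}) we have $|D_a|\le C$. If $|f|+|f'|\le1/(1+t^2)$, then $|\int fD_a|\le C/\log L$. Properties 3 and 4 of Theorem \ref{T1} hold.
\end{lemma}

\begin{proof}
Equation (\ref{Z}) reads
\begin{equation}\label{ZY}
Z+\mathsf K*Y=L\iota\theta_1+\eta,\qquad
\eta_a=\phi[\beta_a]+\sum_{c,\vt}\kappa_{ac}(\la-\vt)-\big((1+\mathsf K)*\psi\big)_a .
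\end{equation}
The function $\eta$ and its first two derivatives are bounded uniformly in $L$.

\emph{The uniform bound.} We first invert only the diagonal part $1+\theta_2'$ of the kernel. Let $\mathsf s=1/(2\cosh\pi\la)$ and $\mathsf r=\mathsf s*\theta_1'$. The kernel $\mathsf r$ has mass $1/2$. It is positive, even and decreasing on $(0,\infty)$, being a convolution of two such functions. With $Y_0=Y_N=\frac L2\operatorname{sgn}$, we get
\[
Z_a=\mathsf s*(Y_{a-1}+Y_{a+1})+\mathsf r*D_a+\eta_a-\mathsf r*\eta_a .
\]
The first term is increasing. Call a \emph{gap} an interval on which $Y_a$ is constant, and write $D=D_a$. For $\la<\mu$ in the closure of a gap, with one-sided values at its ends,
\begin{equation}\label{gap}
D(\la)-D(\mu)\le(\mathsf r*D)(\la)-(\mathsf r*D)(\mu)+C_1 .
\end{equation}
Let $m=\sup|D|$. The function $-D(-\la)$ also obeys (\ref{gap}), so we may assume that $D(\la)=m$ at a point $\la$ of a gap with right end $y$. Since $|\mathsf r*D|\le m/2$, (\ref{gap}) gives $D\ge-C_1$ on $(\la,y)$.

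If $y=\infty$, letting $\mu\to\infty$ gives $m\le m/2+C_1$. Otherwise take $\mu=y$ and split
\[
\int\big(\mathsf r(\la-t)-\mathsf r(y-t)\big)D(t)\,dt
\]
into three ranges. On $t<\la$ the bracket lies between $0$ and $\mathsf r(\la-t)$, so this range contributes at most $m/4$. Likewise $t>y$ contributes at most $m/4$. On $(\la,y)$ we have $-C_1\le D\le m$, so the contribution is at most $(m+C_1)/4$. Hence
\[
m-1\le\tfrac34m+\tfrac54C_1,
\]
and $m\le C$.

\emph{Averaging.} Inverting the full kernel in (\ref{ZY}) gives
\begin{equation}\label{NLIE}
Z=Lp+(1-G)*\eta+G*D .
\end{equation}
Thus $Z_a-Lp_a$ and its first two derivatives are bounded. Let $\ell=\frac N{4\pi}\log L$. On $[-\ell,\ell]$, formula (\ref{p}) gives $Z_a'\ge c\sqrt L$ and $|Z_a''|\le CZ_a'$. Property 3 follows.

Since $D$ is bounded, every gap meets $[-\ell,\ell]$ in a length $O(L^{-1/2})$. Consider a gap of length $\tau$ contained in this interval. Across it $Z_a$ increases by $1+O(L^{-2})$, so $|Z_a''|\le C/\tau$ there. The end values of $D$ are $\mp\frac12+O(L^{-2})$. By the trapezoid rule, the integral of $D$ over the gap is $O(\tau^2+\tau L^{-2})$. Hence a gap at position $y$ contributes $O(\tau L^{-1/2}/(1+y^2))$ to $\int fD$.

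These gaps contribute $O(L^{-1/2})$ in total, and the rest of the line contributes $O(1/\ell)$. Applying this to the last term of (\ref{NLIE}) gives (\ref{Zasy}).
\end{proof}

\subsection{The complex roots}

We continue to assume (\ref{approx}). Define
\[
\mathcal A_a(\la)=\begin{cases}
A^0_a(\la+\ih),&\im\la>\frac12,\\[2pt]
A^0_a(\la+\ih)\,A^0_a(\la-\ih),&|\im\la|<\frac12,\\[2pt]
A^0_a(\la-\ih),&\im\la<-\frac12 .
\end{cases}
\]

\begin{lemma}\label{L2}
On compact sets that avoid the lines $|\im\la|=1/2$, we have $\mathcal A_a=\tilde A_a\,(1+O(1/\log L))$.
\end{lemma}

\begin{proof}
Let $\Delta_a(z)=\int D_a(t)\,dt/(z-t)$. Integrate $\log(z-t)$ against $dY_a=dZ_a-dD_a$. By (\ref{phase}), $r_ah_a=(A_a^0)^\pm e^{-\Delta_a}$ for $\pm\im z>0$. Using (\ref{Sigma}), this becomes
\begin{equation}\label{W}
W_a(z):=\frac{r_a(z)\,r_a(z\pm i)}{\prod_cr_c(z\pm\ih)}
=\frac{\beta_a^\pm(z)}{h_a(z)}\,\frac{\prod_cF_c^\pm(z\pm\ih)}{F_a^\pm(z)F_a^\pm(z\pm i)}\,e^{-\Delta_a(z)},
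\end{equation}
with $c=a-1,a+1$. In all three regions the polynomials $r$ contribute $W_a(\la-\ih)/W_a(\la+\ih)$ to $\mathcal A_a(\la)$. Substitute (\ref{W}) for this ratio and (\ref{Sigma}) for the polynomials $\Sigma$. In each region the result is
\[
\mathcal A_a(\la)=\frac{\beta_a^+(\la-\ih)}{\beta_a^-(\la+\ih)}\,\frac{h_a(\la+\ih)}{h_a(\la-\ih)}\,
\frac{F_{a-1}(\la)F_{a+1}(\la)}{F_a(\la+\ih)F_a(\la-\ih)}\;e^{\Delta_a(\la+\frac i2)-\Delta_a(\la-\frac i2)} .
\]
The prefactor is $\tilde A_a(\la)$. The exponent equals $-i\int D_a(t)\,dt/((\la-t)^2+\frac14)$, which is $O(1/\log L)$ by Lemma \ref{L1}.
\end{proof}

Close pairs must be slightly deformed. For each close $\chi$ of sea $a$, introduce $\delta$ with $|\delta|\le L^{-3}$, and put
\[
w=\chi+\delta/2,\qquad w'=\chi-\delta/2,\qquad z^+=w+\ih,\qquad z^-=w'-\ih .
\]
Let $Q_a$ be $r_a\Sigma_a$ with each pair $\chi\pm\ih$ replaced by $z^\pm$. Write $B=Q_{a-1}Q_{a+1}$. The two BAE of the pair are
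\begin{equation}\label{pair}
\delta=E^+B(w),\qquad\delta=E^-B(w'),
\end{equation}
where
\[
E^+=-\frac{Q_a(z^++i)}{\beta_a(z^+)B(w+i)}\,\frac{\delta}{Q_a(z^+-i)},\qquad
E^-=-\frac{\beta_a(z^-)Q_a(z^--i)}{B(w'-i)}\,\frac\delta{Q_a(z^-+i)} .
\]
Both $Q_a(z^+-i)$ and $Q_a(z^-+i)$ contain a factor $\pm\delta$, which we cancel. By regularity, $E^\pm$ is then a product or quotient of $O(L)$ factors that stay away from zero.

When all the $\delta$ vanish, $E^-/E^+=-\mathcal A_a(\chi)$. Restoring them changes this ratio by a factor $1+O(L^{-2})$. The same is true of $A_a$ at a wide root.

\begin{lemma}\label{L3}
Let $\chi\to\chi^0$ as $L\to\infty$. There is a fixed disc around each close $\chi^0$ on which $|E^\pm B(\zeta)|\le Ce^{-cL}$.
\end{lemma}

\begin{proof}
Let $U_a(z)=\int\log|z-t|\,\rho_a(t)\,dt$ and $U_0=U_N=\log|z|$. The equation $(1+\mathsf K)*\rho=\iota\theta_1'$ gives
\begin{equation}\label{U}
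U_a(z)+U_a(z+i)=U_{a-1}(z+\ih)+U_{a+1}(z+\ih),\qquad\im z\ge0 .
\end{equation}
Consider, in the strip $|\im z|<1/2$, the function
\[
\Psi_a(z)=U_a(z+\ih)+U_a(z-\ih)-U_{a-1}(z)-U_{a+1}(z).
\]
It is superharmonic and not harmonic. It vanishes at infinity and, by (\ref{U}), on the boundary. Hence $\Psi_a>0$ in the strip.

Since $Y_a-Lp_a$ is bounded, an integration by parts gives
\[
\log|r_a(z)/r_a(z')|=L\big(U_a(z)-U_a(z')\big)+O(1)
\]
for $z,z'$ in a compact set off the real axis. Let $|\zeta-\chi^0|\le\varrho$, and put $\zeta'=\re\zeta+i(|\im\chi^0|+\varrho)$. The roots of $r_c$ are real, so $|r_c(\zeta)|\le|r_c(\zeta')|$. Using (\ref{U}) at $z=w+\ih$, we obtain
\[
\log|E^+B(\zeta)|\le L\big[U_{a-1}(\zeta')+U_{a+1}(\zeta')-U_a(w+\ih)-U_a(w-\ih)\big]+C_\varrho .
\]
As $\varrho\to0$ and $w\to\chi^0$, the bracket tends to $-\Psi_a(\chi^0)<0$, possibly $-\infty$. Fixing a small $\varrho$ proves the claim for $E^+$. The proof for $E^-$ is its complex conjugate.
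\end{proof}

Write $B[\cdot,\cdot]$ for the divided difference of $B$, and let $x$ be any real root of $B$. Cauchy's estimate and Lemma \ref{L3} show that
\begin{equation}\label{small}
u^\pm:=E^\pm B[w,w'],\qquad E^+B[w,x],\qquad E^-B[w',x]\qquad\text{are all }O(e^{-cL}).
\end{equation}
This holds even when $x$ is arbitrarily near $w$, which can happen for real $\chi$.

\subsection{Construction of the solution}

The unknowns are the real roots $x$, the parameters $\chi$ and $\delta$, and one real number $\epsilon_x$ for each real root. We restrict them to configurations invariant under complex conjugation and under the mirror map $(a,\la)\mapsto(\bar a,-\la)$. On $\delta$ and $\epsilon$ this means
\[
\delta_{\bar\chi}=-\overline{\delta_\chi},\qquad\delta_{-\chi}=\delta_\chi,\qquad\epsilon_{-x}=-\epsilon_x .
\]
All these conditions are real linear. Define two compact convex sets by
\begin{align*}
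\mathcal D_1&:\quad -X\le x_1^a\le\dots\le x^a_{m_a}\le X,\\
\mathcal D_2&:\quad |\chi-\chi^0|\le(\log L)^{-1/2},\quad|\delta|\le L^{-3},\quad|\epsilon|\le L^{-2},
\end{align*}
where $X=X(L)$ is chosen below. Put $f^a_j=Z_a(x^a_j)-I^a_j-\epsilon_{x^a_j}$. Let $\mathcal Z$ be the closed subset of $\mathcal D_1\times\mathcal D_2$ on which $f=0$. All our lemmas apply on $\mathcal Z$, with constants independent of $X$.

\paragraph{The equations for $\chi$, $\delta$ and $\epsilon$.} On $\mathcal Z$ put $\mathcal L_\chi=\log\big(-A_a(\chi+\ih\operatorname{sgn}\im\chi)\big)$ for a wide root, and
\[
\mathcal L_\chi=\log\left(\frac{E^-}{E^+}\,\frac{1-u^+/2}{1+u^-/2}\right)
\]
for a close root. By Lemma \ref{L2}, property 3 and (\ref{small}),
\[
\mathcal L=\mathsf J(\chi-\chi^0)+O(1/\log L).
\]
At a real root $x$ of sea $a$ we have
\begin{equation}\label{Areal}
A_a(x)=A^0_a(x)\,\Omega_x\prod\frac{x-w}{x-w'},\qquad A^0_a(x)=-e^{-2\pi i\epsilon_x}.
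\end{equation}
The product runs over the close roots of the seas $a\pm1$. The factor $\Omega_x$ collects the remaining dependence on the $\delta$; it has modulus one and equals $1+O(\max|\delta|)$. Define a continuous map on $\mathcal Z$ by
\begin{equation}\label{map}
\begin{split}
\chi&\mapsto\chi-\mathsf J^{-1}\mathcal L,\qquad\qquad
\delta\mapsto\tfrac12\big(E^+B(w)+E^-B(w')\big),\\
\epsilon_x&\mapsto\frac1{2\pi i}\Big(\log\Omega_x+\frac12\sum\log\frac{1+E^-B[w',x]}{1-E^+B[w,x]}\Big).
\end{split}
\end{equation}
The sum has the same range as the product in (\ref{Areal}), and $E^\pm$ and $B$ are those of the close root concerned.

Conjugation sends $E^\pm$ to $-\overline{E^\mp}$, and the mirror map sends $E^\pm B(\la)$ to $E^\mp B(-\la)$. Hence $\mathcal L_{\bar\chi}=-\overline{\mathcal L_\chi}$ and $\mathcal L_{-\chi}=-\mathcal L_\chi$, and (\ref{map}) respects the symmetries. The new values of $\chi-\chi^0$, $\delta$ and $\epsilon$ are $O(1/\log L)$, $O(e^{-cL})$ and $O(L^{-3})$ respectively. So for large $L$ the map takes values in $\mathcal D_2$.

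Extend it to a continuous map $\mathcal D_1\times\mathcal D_2\to\mathcal D_2$, using Tietze's theorem followed by the nearest-point projection. Complete it by sending $x$ to the projection of $x-f$ on $\mathcal D_1$. Brouwer's theorem gives a fixed point.

\paragraph{The fixed point lies in $\mathcal Z$.} The projection on the ordered box commutes with the mirror map. Hence the fixed point satisfies
\begin{equation}\label{VI}
\langle f,x'-x\rangle\ge0
\end{equation}
for every ordered $x'$ in the box, symmetric or not.

We first exclude a root at $X$, by a count similar to the coercivity argument of \cite{KS}. The interval $[X/2,X]$ contains a subinterval of length at least $cX/L$ that is free of roots of all seas. Suppose some roots lie to its right, $j_a$ of them in sea $a$. They can be moved together to the left, so by (\ref{VI}) the sum of their $f$ is at most $0$.

On the other hand, their mutual terms in (\ref{Z}) cancel in this sum, because $\kappa$ is odd and symmetric. As $X\to\infty$ at fixed $L$, the sum of their $Z_a(x)$ therefore tends, uniformly, to
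\[
\tfrac12\sum_aj_aV_a+\tfrac12\sum_aj_a^2-\sum_aj_aj_{a+1}.
\]
The sum of their labels is at most $\frac12\sum_a(j_aV_a-j_a^2)$. The difference is at least $\frac12\,j\cdot\mathsf Cj\ge1$, while $\sum|\epsilon|=O(1/L)$. For large $X$ this is a contradiction. Thus no root equals $X$, and by symmetry none equals $-X$.

Next let $x^a_j=\dots=x^a_k$ be a maximal block of equal roots. Moving its first member to the left, or its last member to the right, gives $f^a_j\le0\le f^a_k$. If $k>j$, then $f^a_k-f^a_j\le-1+2L^{-2}<0$, which is impossible. So the roots are distinct and $f=0$.

\paragraph{The BAE hold.} The fixed point is now a fixed point of (\ref{map}), so $\mathcal L=0$. For wide roots this is the Bethe equation.

For a close root, $\mathcal L=0$ reads $E^--E^+=E^-u^+$. Put $\xi=E^+B(w)-E^-B(w')$. Then
\[
\xi=(E^+-E^-)B(w')+u^+\delta=u^+\big(\delta-E^-B(w')\big)=\tfrac12u^+\xi .
\]
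Hence $\xi=0$, and (\ref{pair}) holds.

Finally, for a real root $x$ of $B$, the equations (\ref{pair}) give
\[
x-w'=(x-w)\big(1-E^+B[w,x]\big),\qquad x-w=(x-w')\big(1+E^-B[w',x]\big).
\]
If $x\ne w$ for all the close roots in (\ref{Areal}), the last line of (\ref{map}) then says that $A_a(x)=-1$. If $x=w$ for one of them, then also $x=w'$, and both terms of the cleared equation vanish.

At the fixed point $\delta$, and hence $\epsilon$, is exponentially small. This completes the proof of Theorem \ref{T1}. \qed

\section{Scattering}

We return to the three chains of Section 2.

\subsection{The quantization condition}

A \emph{particle} $(a,\vt)$, with $a\le n$, is a hole in sea $a$ together with its mirror image $(\bar a,-\vt)$. The hole at the origin of the middle sea, present for even $N$ and $\sigma=\pm1$, is counted as part of the boundaries. For $\alpha>0$ put
\[
[\alpha]=\frac{\Gamma\big(\frac{\alpha-i\la}N\big)}{\Gamma\big(\frac{\alpha+i\la}N\big)},\qquad\text{and set }[0]:=[N].
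\]
Define the bulk amplitudes
\begin{equation}\label{S}
S_{ac}(\la)=\prod_{j=0}^{\min(a,c)-1}\frac{\big[N-\frac{a+c}2+j\big]}{\big[\frac{|a-c|}2+j\big]} .
\end{equation}
These are the amplitudes of the closed chain. In particular $S_{11}$ and $S_{1\bar1}$ are the soliton--soliton and soliton--anti-soliton amplitudes of \cite{DN}. Define the boundary amplitudes
\begin{equation}\label{k}
k^{O}_a=\prod_{m=1}^a\frac{\big[\frac{3N}4+\frac{m-1}2\big]}{\big[\frac N4-\frac m2\big]},\qquad
k^{\mathsf S}_a=\prod_{m=1}^a\frac{\big[\frac N4+\frac{m-1}2\big]}{\big[\frac{3N}4-\frac m2\big]},\qquad
k^{Sp}_a=\prod_{m=1}^a\frac{\big[c_m+\frac{m-1}2\big]}{\big[c_m-\frac m2\big]},
\end{equation}
where $c_m=N/4$ if $a-m$ is even and $c_m=3N/4$ if it is odd.

\begin{theorem}\label{T2}
Let a solution from Theorem \ref{T1} contain the particles $(a_j,\vt_j)$. Any one of them, say $(a,\vt_1)$, satisfies
\begin{equation}\label{BY}
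\begin{split}
&e^{2\pi iLp_a(\vt_1)}\,k^+_a(\vt_1)\,k^-_a(\vt_1)\prod_{j\ne1}S_{aa_j}(\vt_1-\vt_j)\,S_{a\bar a_j}(\vt_1+\vt_j)\;
\frac{q_a(\vt_1+\ih)}{q_a(\vt_1-\ih)}\\
&\hspace{6.5cm}=(-1)^{M_a^0+\nu_a-1}+O(1/\log L).
\end{split}
\end{equation}
Here $(k^+,k^-)$ equals $(k^O,k^O)$, $(k^O,k^{\mathsf S})$ and $(k^{Sp},k^{Sp})$ for $\sigma=-1$, $0$ and $1$ respectively. The weight of the solution is
\begin{equation}\label{weight}
\mu_l=\frac{1-\sigma}2+\#\{j:a_j\ge l\}+\tilde M_{l-1}-\tilde M_l ,\qquad \tilde M_0=0 .
\end{equation}
\end{theorem}

\begin{proof}
Exponentiate (\ref{Zasy}) at $\la=\vt_1$. We have $e^{2\pi iJ}=(-1)^{V_a-1}$ and $e^{-2\pi i\psi_a}=(-1)^{\tilde m_a}F_a$. Since $V_a+\tilde m_a=M_a^0+\nu_a$, this gives the sign and the factor containing $q_a$.

The other phases are computed from the product formula for $\Gamma$. With $t=e^{-\om/2}$ and $\alpha,\alpha'>0$,
\begin{equation}\label{Gamma}
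\exp\Big\{2i\int_0^\infty\frac{d\om}\om\,\sin(\om\la)\,\frac{t^{2\alpha}-t^{2\alpha'}}{1-t^{2N}}\Big\}=\frac{[\alpha]}{[\alpha']} .
\end{equation}
Expanding (\ref{G}) for $\om>0$ gives
\begin{equation}\label{Gexp}
\hat G_{ac}=\delta_{ac}-\sum_{j=0}^{\min(a,c)-1}\frac{t^{|a-c|+2j}-t^{2N-a-c+2j}}{1-t^{2N}} .
\end{equation}
The Kronecker delta turns the term $t^0$ into $t^{2N}$, which explains the convention for $[0]$. Hence $e^{2\pi i\Phi_{ac}}=S_{ac}$.

Three contributions remain: $\mathcal B_a(\vt_1)$, the hole at the origin, and the particle's own mirror image $\Phi_{a\bar a}(2\vt_1)$. For $\sigma=0$ the first two are absent. For $\sigma=\pm1$ the Fourier transform of the derivative of their sum is
\begin{itemize}
\item $\mathfrak{sl}(2n+1)$, $\sigma=-1$: $\quad-e^{\om/4}(H_{an}+H_{a,n+1})$;
\item $\mathfrak{sl}(2n)$: $\quad\delta_{an}+(\sigma-e^{\om/2})H_{an}$.
\end{itemize}
In both cases this equals
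\begin{equation}\label{b1}
\delta_{2a,N}-\frac1{1+t^N}\sum_{m=1-a}^a(-\sigma)^{a-m}\,t^{N/2-m}.
\end{equation}
The mirror image contributes
\begin{equation}\label{b2}
\hat G_{a\bar a}(\om/2)=\delta_{2a,N}-\frac1{1-t^N}\sum_{m=1}^a\big(t^{N/2-m}-t^{N/2+m-1}\big).
\end{equation}
Add these over the common denominator $1-t^{2N}$ and apply (\ref{Gamma}). For $\sigma=\pm1$ every surviving term occurs twice, and we obtain $(k^O_a)^2$ and $(k_a^{Sp})^2$. Expression (\ref{b2}) alone gives $k^O_ak^{\mathsf S}_a$.

Finally, (\ref{M0}) gives $M^0_a=L-\sum_j\min(a,a_j)-a\,\delta_{\sigma,-1}$ for $a\le n$, and (\ref{weight}) follows.
\end{proof}

Each amplitude in (\ref{k}) equals $1$ at $\la=0$, so the three chains determine the individual ends and not only their products. The first sea of the orthogonal chain has, for either parity of $N$,
\begin{equation}
k_1^O(\la)=\frac{\Gamma\big(\frac34-\frac{i\la}N\big)\,\Gamma\big(\frac14-\frac1{2N}+\frac{i\la}N\big)}{\Gamma\big(\frac34+\frac{i\la}N\big)\,\Gamma\big(\frac14-\frac1{2N}-\frac{i\la}N\big)} .
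\end{equation}

We can now locate the amplitudes of \cite{ADK3}. If all $Q_a$ are even, particles come in pairs $\pm\vt$. By (\ref{BY}), a first-sea particle scatters on such a pair with amplitude
\[
\mathcal S(\vt_1-\vt_2)\,\mathcal S(\vt_1+\vt_2),\qquad\mathcal S=S_{11}S_{1\bar1}.
\]
This is the factorized bulk amplitude of \cite{ADK3}. The boundary amplitude displayed there for odd $N$ is, by (\ref{G}),
\[
k_1^O(\la)^2\;S_{11}(2\la)\;\prod_{c=1}^{N-1}S_{1c}(\la).
\]
Besides the two reflections, it contains the scattering on the partner at $-\la$ and on one particle at rest in each sea.

\subsection{Reflection matrices}

The auxiliary equations (\ref{aux}) have the form of the BAE of a new twisted Yangian chain. Its sites are the particles, and $(a,\vt)$ carries $\Lambda^a\mathbb C^N$. Its boundary factor is $\tilde\beta$, multiplied by $e_1$ when there is a hole at the origin. For both parities of $N$ this gives:
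\begin{center}
\begin{tabular}{l|c|c|c}
chain & bare factor & physical factor & weight of the empty state\\\hline
$\sigma=-1$ & $e_b^{-1}$ & $e_b^{-1}e_b^2$ & $(1,\dots,1)$\\
$\sigma=0$ & $1$ & $e_b^{-1}e_b$ & $(\frac12,\dots,\frac12)$\\
$\sigma=1$ & $e_1$ & $e_1$ & $0$
\end{tabular}
\end{center}
Recall that a spinor end contributes $e_b$ and has highest weight $(\frac12,\dots,\frac12)$. The chain with two unit orthogonal ends therefore has the auxiliary equations and the weights of a chain with \emph{two spinors}. The chain with one such end has those of a chain with one spinor.

To obtain matrices, take $\nu$ particles of the first species. Put $\mathcal Q=\mathcal P^{t_1}$ and
\begin{gather}
S(\la)=S_{11}(\la)\,\frac{\la-i\mathcal P}{\la-i},\qquad
\bar S(\la)=S_{1\bar1}(\la)\Big(1+\frac{i\mathcal Q}{\la-iN/2}\Big),\\
\mathcal K^O(\la)=k_1^O(\la)\Big(1-\Pi+\frac{\la+iN/4}{\la-iN/4}\,\Pi\Big),\qquad
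\mathcal K^{\mathsf S}=k^{\mathsf S}_1\,\mathbb I,\qquad\mathcal K^{Sp}=k_1^{Sp}\,\mathbb I.\label{KO}
\end{gather}
The global scattering matrix of the first particle is
\begin{equation}\label{global}
\mathbb S=\mathcal K^+(\vt_1)\,\bar S^{(1\nu)}(\vt_1+\vt_\nu)\cdots\bar S^{(12)}(\vt_1+\vt_2)\,\mathcal K^-(\vt_1)\,S^{(12)}(\vt_1-\vt_2)\cdots S^{(1\nu)}(\vt_1-\vt_\nu),
\end{equation}
where the superscripts label the particles on which the matrices act.

\paragraph{The chains $\sigma=0$ and $\sigma=1$.} Here the new chain is covered by (\ref{Lambda}), with $Q_0=h_1$ and $Q_a=q_a$. Let $\tilde t$ be its transfer matrix, with site $1$ next to the trace. Since $R_{01}(0)=i\mathcal P_{01}$ and $\operatorname{tr}_0\mathcal P_{01}\bar R_{01}$ is a scalar,
\[
\tilde t(\vt_1)\propto R_{1\nu}\cdots R_{12}\,\mathbb K_1\,\bar R_{12}\cdots\bar R_{1\nu}.
\]
This is proportional to $\mathbb S^{-1}$, with $(\mathcal K^+,\mathcal K^-)=(\mathcal K^{\mathsf S},\mathcal K^O)$ or $(\mathcal K^{Sp},\mathcal K^{Sp})$ respectively.

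At $\la=\vt_1$ only the term $k=1$ of (\ref{Lambda}) survives. Relative to the reference state it equals $q_1(\vt_1-\ih)/q_1(\vt_1+\ih)$. So the amplitude in (\ref{BY}) is the eigenvalue of $\mathbb S$ on the Bethe vector labelled by $q$.

\paragraph{The chain $\sigma=-1$.} The table calls for $\mathcal K^\pm=\mathcal K^O$, acting on two separate spinors. The results of \cite{GMR,Re} do not cover two operator-valued ends. We therefore compare (\ref{BY}) with (\ref{global}) directly, for one particle and $N=2n+1$.

Put $e=e_{N/2}(\vt)$. Up to the factor $(k_1^O)^2$, the matrix $\mathbb S$ on $\mathbb C^N\otimes\mathsf S\otimes\mathsf S$ is
\[
\big(1+(e-1)\Pi^+\big)\big(1+(e-1)\Pi^-\big).
\]
The image of each $\Pi^\pm$ is a copy of $\mathsf S\otimes\mathsf S=\bigoplus_{k=0}^n\Lambda^k\mathbb C^N$. The overlap of the two copies is $N^{-1}\sum_j\gamma_j\otimes\gamma_j$, which equals $\pm(N-2k)/N$ on $\Lambda^k$. Hence the matrix equals $e^2$ on the singlet and $1$ on the orthogonal complement of the two images. On the two multiplets $\Lambda^n$ its eigenvalues satisfy
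\begin{equation}\label{block}
y_1y_2=e^2,\qquad y_1+y_2=2e+(e-1)^2/N^2 .
\end{equation}

On the Bethe side, $q=1$ gives the eigenvalue $1$. By (\ref{weight}), the weight of $\Lambda^n$ requires one root $\chi_a$ in each sea. The first $n-1$ auxiliary equations say that $\vt,\chi_1,\dots,\chi_n$ are equally spaced. The last one is $e_{1/2}(\chi_n)^2\,e_1(\chi_n-\chi_{n-1})=1$, with $\chi_0=\vt$, that is,
\[
(n+1)\chi_n^2-\vt\chi_n-\frac n{16}=0 .
\]
Both solutions are real. They are regular, since the Jacobian is proportional to a positive definite matrix. The last factor on the left of (\ref{BY}) is $e_{1/2}(\chi_n)^2$. The two values of $e_{1/2}(\chi_n)$ have sum $(e-1)/N$ and product $-e$, so their squares satisfy exactly (\ref{block}).

For $N=3$ only the singlet remains. Its equations are
\[
e_{1/2}(\chi)^2\,e_1(\chi-\vt)\,e_1(\chi+\chi')=e_2(\chi-\chi')
\]
and the same with $\chi$ and $\chi'$ exchanged. Substitution shows that they are solved by the roots of
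\[
q_1(\la)=\la^2-\frac\vt3\la-\frac{\vt^2}9-\frac1{16}.
\]
The Jacobian determinant is rational in $\vt$ and non-zero at $\vt=0$, so this solution is regular for all but finitely many $\vt$. Since $q_1(\vt\pm\ih)=\frac59(\vt\pm\frac{3i}4)^2$, the eigenvalue is $e^2$. For $N=3$, exact solutions of the BAE thus reproduce the entire one-particle spectrum of $\mathcal K^O\mathcal K^O$, with spins $2,1,1,0$.

Theorems \ref{T1} and \ref{T2} hold for every regular solution when $\sigma=-1$. The identification with eigenvalues of (\ref{global}) in the remaining channels is not proved here. For even $N$, some of these channels require $q_n$ to vanish at the origin and so lie outside Theorem \ref{T1}.

\paragraph{Crossing.} The scalar factors give an independent check of the spinor structure. For any function $k$ put $k^\times(\la)=k(\frac{iN}4-\la)/k(\frac{iN}4+\la)$. The duplication and reflection formulas for $\Gamma$ give
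\[
(k_1^{\mathsf S})^\times=-S_{11}(2\la),\qquad
(k_1^{Sp})^\times=-(k_1^O)^\times=S_{11}(2\la)\,\frac{2\la+i}{2\la-i} .
\]
The first two values are those required by boundary cross-unitarity \cite{GZ} for a constant symmetric and a constant antisymmetric matrix, with the overall sign of $S$ fixed by $S(0)=-\mathcal P$. The factor $k_1^O$ alone satisfies neither condition.

Now write $N\Pi=1+2\mathcal F$, where $\mathcal F$ is antisymmetric in the vector indices. Then
\[
\mathcal K^O\big(\tfrac{iN}4+\la\big)=k_1^O\big(\tfrac{iN}4+\la\big)\,\frac{\la+\ih+i\mathcal F}{\la}.
\]
Its symmetric part has crossing ratio $(k_1^{\mathsf S})^\times$, and its antisymmetric part has crossing ratio $(k_1^{Sp})^\times$. The spinor matrix therefore satisfies cross-unitarity with the scalar factor found from the BAE, for all $N$.

\section{Implementing defects}

Insert a site carrying the rectangular representation with $c$ rows and $s$ columns, at real rapidity $\Theta$. With the spectral parameter centred, the effect on (\ref{BAE}) is
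\[
\beta_c\to\beta_c\,e_s(\la-\Theta),\qquad\beta_{\bar c}\to\beta_{\bar c}\,e_s(\la+\Theta).
\]
These factors are of the type allowed in Section 3, so Theorem \ref{T1} holds with any finite number of such defects.

The defect changes only $\mathcal B_a$ in (\ref{Zasy}). By (\ref{Gamma}) and (\ref{Gexp}), the left side of (\ref{BY}) is multiplied by
\begin{equation}
T^{(s)}_{ac}(\vt_1-\Theta)\,T^{(s)}_{a\bar c}(\vt_1+\Theta),\qquad
T^{(s)}_{ac}(\la)=\prod_{j=0}^{\min(a,c)-1}\frac{\big[\frac{|a-c|+s}2+j\big]}{\big[N-\frac{a+c-s}2+j\big]} .
\end{equation}
The boundary amplitudes are unchanged. In the auxiliary equations $e_s$ becomes $e_{s-1}$, so the particles see the rectangle with one column removed, as in the closed chain \cite{Dt}.

A single defect thus gives two transmission factors. A four-fold product of the shape written in \cite{ADK3} arises from two defects at $\pm\Theta$. Non-rectangular defects give factors that are not of modulus one on the real line, and our proof does not cover them.

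\end{document}
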